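\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbZ}{\mathbb{Z}}
\DeclareMathOperator{\wa}{waste}
\newcommand{\step}[1]{\smallskip\noindent\underline{#1}:}

\title{Rational plane curves through arbitrary point configurations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rational curves of degree $d$ interpolate $3d-1$ generic points of $\bbP^2_\bbC$, but special position can destroy all of them, even when irreducible curves of degree $d$ survive. We prove that special position costs only a bounded number of points. A set of at most $3d-600$ points lies on an irreducible rational curve of degree $d$ if and only if no line contains $d+1$ of them and no conic contains $2d+1$. Likewise, any $n$ points, with at most $\ell$ on a line and $c$ on a conic, lie on an irreducible rational curve of degree at most $\max(n/3,\ell,c/2)+200$. The main tool is a smoothing theorem for trees of rational curves in which many components may be joined at one singular point. We also give collinearity conditions which certify non-rationality in every degree $d\geq 3$.
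\end{abstract}

\maketitle

\section{Introduction}

\noindent This article concerns the following existence problem:
\begin{equation}\label{eq:problem}
\textit{Which finite subsets of } \bbP^2_\bbC \textit{ lie on a rational curve of degree } d\,\textit{?} \tag{Problem 1}
\end{equation}
Rational curves are always reduced and irreducible. For $n$ \emph{generic} points the condition is $n\leq 3d-1$, and when equality holds the curves are counted by Kontsevich's formula \cite{KM}. We study \ref{eq:problem} with no genericity assumption at all.

Brysiewicz, Gesmundo and Steiner \cite{BGS} investigated the case $d=3$. They stratified configurations of eight points by their linear and quadratic dependencies, and counted the rational cubics through a generic configuration in each stratum. Sometimes there are none. With four points on a line or seven on a conic, this is a consequence of B\'ezout's Theorem. But they also found \emph{forbidden configurations}, which lie on irreducible cubics and on no rational one. The seven points of the non-Fano configuration are an example. They proposed the study of special position in higher degree, and in particular of forbidden configurations as certificates of non-rationality \cite[Sections 7.1 and 7.3]{BGS}.

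In higher degree a classification of strata is out of reach. Counts are known for points which are general subject to lying on a line or a conic, by Caporaso and Harris \cite{CH} and Vakil \cite{Vakil}. An arbitrary configuration, however, may contain subsets in special position on curves of many degrees, and these curves may have any singularities. When generic points specialize to such a configuration, the interpolating curves may all break. Lagrange interpolation shows that $n$ points lie on a rational curve of degree at most $n$, and smoothing unions of lines gives degree about $n/2$ if few points are collinear. We know of no earlier result which attains the generic rate $n/3$ for arbitrary configurations.

Our main result says that, up to a bounded number of points, B\'ezout's Theorem and the dimension count are the only obstructions.

\begin{theorem}\label{thm:main}
Let $S\subset\bbP^2_\bbC$ be a set of at most $3d-600$ points. The following are equivalent:
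\begin{enumerate}
\item $S$ lies in the smooth locus of a rational curve of degree $d$,
\item $S$ lies on a reduced irreducible curve of degree $d$,
\item No line contains $d+1$ points of $S$ and no conic contains $2d+1$ points of $S$.
\end{enumerate}
\end{theorem}

The statement fails for $3d$ generic points. Thus the smallest forbidden configuration in degree $d$ has $3d-O(1)$ points. The proof also bounds the degree needed to interpolate a given set.

\begin{theorem}\label{thm:degree}
Any $n\geq1$ points of $\bbP^2_\bbC$, of which at most $\ell$ lie on a line and at most $c$ on a conic, lie on a rational curve of degree at most
\[
\max\left(\frac n3,\ \ell,\ \frac c2\right)+200 .
\]
\end{theorem}

Each of the three terms is necessary, the first by the dimension count and the others by B\'ezout's Theorem.

The idea is to build the interpolating curve out of the very curves that witness special position. A rational curve of degree $e$ through $3e$ of the points is rigid, but it carries three points per unit of degree, which is the rate we want. In Section~\ref{sec:background} we show that a chain of such curves can be smoothed after giving up one point at each end. Smoothing trees of rational curves is a standard technique \cite[Section II.7]{Kollar}, and the use of a dimension count with rigid components follows the work of Bogomolov, Hassett and Tschinkel \cite{BHT} and of Li and Liedtke \cite{LL} on K3 surfaces.

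The main difficulty is that the special curves may meet each other at one point only, so that no long chain exists. In Section~\ref{sec:trees} we prove a smoothing theorem which covers this case (Theorem~\ref{thm:tree}). We construct the total space of the smoothing directly, by gluing branched covers. The passage from a finite germ of surfaces to a cover of an exceptional curve appears in work of Kulikov \cite{Kulikov}, and covers of neighborhoods of trees of curves were used by Orevkov \cite{Orevkov} in connection with the Jacobian conjecture.

In Section~\ref{sec:tight} we treat configurations with many points on a line or a conic. The reducible curves used there are of the kind arising in \cite{CH,Vakil}. In Section~\ref{sec:upper} we show that every configuration splits into a bounded number of parts to which these results apply, and we deduce Theorems~\ref{thm:main} and~\ref{thm:degree}. In Section~\ref{sec:conclusion} we extend the non-Fano certificate to every degree $d\geq3$ and discuss the exact threshold.

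\begin{remark}
We have not optimized the constant $600$, and Theorem~\ref{thm:main} has no content for $d\leq 200$. We do not settle the case of exactly $3d-1$ arbitrary points, and we do not count the interpolating curves. No proof uses a computer.
\end{remark}

\section{Background on Rational Curves through Points}\label{sec:background}

We work over $\bbC$. A \emph{conic} is an irreducible curve of degree two. A \emph{branch} of a rational curve $\Gamma$ is a point of its normalization $\bbP^1$, or the corresponding germ of $\Gamma$. Its \emph{center} is its image in $\bbP^2$. We write $\Delta$ for a small disc with coordinate $t$.

\begin{lemma}\label{lem:jacobian}
Let $F\colon\bbP^1\times\Delta\to\bbP^2$ be a holomorphic map of generic rank two whose restrictions $F(\cdot,t)$ have degree $e$. Suppose that $F$ contracts $m$ disjoint sections of $\bbP^1\times\Delta\to\Delta$. Then $m\leq 3e-2$. If $m=3e-2$ then, after shrinking $\Delta$, the divisor of $\det dF$ is the sum of these sections and a multiple of $\{t=0\}$.
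\end{lemma}
\begin{proof}
The determinant is a nonzero section of a line bundle of degree $3e-2$ on each fiber, and it vanishes along every contracted curve.
\end{proof}

\begin{corollary}\label{cor:rigid}
Only finitely many rational curves of degree $e$ pass through $3e-1$ given points. Only finitely many pass through $3e-2$ given points and are singular at one of them.
\end{corollary}
\begin{proof}
Given distinct points $p_1,\ldots,p_m$, consider the variety of tuples $(f,z_1,\ldots,z_m)$, where $f\colon\bbP^1\to\bbP^2$ has degree $e$ and $f(z_j)=p_j$. If infinitely many images occur, then the image varies along some arc in this variety. Such an arc is a family as in Lemma~\ref{lem:jacobian}, so $m\leq 3e-2$.

For the second statement we argue in the same way, with a singularity imposed at $p_j$. A second branch at $p_j$ gives one more contracted section. A singular branch makes $\det dF$ vanish twice along the $j$-th section. Both contradict Lemma~\ref{lem:jacobian}.
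\end{proof}

\begin{lemma}\label{lem:move}
Let $f$ be the normalization map of a rational curve of degree $e$, and let $z_1,\ldots,z_{3e-2}$ be distinct branches. There is a family $F$ as in Lemma~\ref{lem:jacobian} with $F(\cdot,0)=f$ which contracts a section through each point $(z_j,0)$.
\end{lemma}
\begin{proof}
At $(f,z_1,\ldots,z_{3e-2})$, the variety in the previous proof has dimension at least
\[
(3e+2)+(3e-2)-2(3e-2)=4.
\]
The tuples with the same image as $f$ form a subset of dimension three. Take an arc through the given tuple which is not contained in this subset.
\end{proof}

\begin{definition}
A finite set $T\subset\bbP^2$ is \emph{$d$-free} if it lies on infinitely many rational curves of degree $d$.
\end{definition}

\begin{definition}
A \emph{chain} is a sequence $\Gamma_1,\ldots,\Gamma_r$ of rational curves with $\Gamma_i\neq\Gamma_{i+1}$, together with, for $1\leq i<r$, a branch $z_i^+$ of $\Gamma_i$ and a branch $z_{i+1}^-$ of $\Gamma_{i+1}$ with a common center $q_i$. We require $z_i^-\neq z_i^+$ for $1<i<r$. No transversality is assumed.
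\end{definition}

\begin{proposition}\label{prop:chain}
Consider a chain of curves $\Gamma_i$ of degrees $e_i$, and let $v_i\leq 2$ be the number of neighbors of $\Gamma_i$. Let $A_i\subset\Gamma_i\setminus\{q_{i-1},q_i\}$ be pairwise disjoint sets with $|A_i|=3e_i-2+v_i$. Then $A=\bigcup A_i$ is $d$-free, where $d=\sum e_i$.
\end{proposition}
\begin{proof}
For $r=1$ this is Lemma~\ref{lem:move}, so let $r\geq2$. Note that $n=|A|$ equals $3d-2$. Glue the normalizations along the chosen branches and lift each $A_i$ to the $i$-th component. This gives a point of the space $\overline M_{0,n}(\bbP^2,d)$ of stable maps, which has pure dimension $3d-1+n$ \cite{FP}. The fiber of the evaluation map to $(\bbP^2)^n$ through this point therefore contains an irreducible curve through it.

Suppose that the general stable map on this curve has reducible domain. Each of its components specializes to a proper subchain. If the subchain has degree $e$, then it carries at least $3e-1$ points of $A$, so the image of the component is constant by Corollary~\ref{cor:rigid}. Since consecutive curves are distinct, the subchain consists of one curve. Hence no node is smoothed, and the components map birationally onto the $\Gamma_i$. The nodes and marked points lie over fixed finite sets, so there are only finitely many such stable maps. This is a contradiction.

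Thus the general domain is irreducible. Its image varies, because the limit is reducible. The image contains $A$, so it has degree exactly $d$ by Corollary~\ref{cor:rigid}.
\end{proof}

Let $V_d\subset|\mathcal O_{\bbP^2}(d)|$ be the closure of the locus of rational curves of degree $d$. It is irreducible of dimension $3d-1$, and each of its members is supported on rational curves.

\begin{corollary}\label{cor:sum}
If $T_1$ is $d_1$-free and $T_2$ is $d_2$-free, then $T_1\cup T_2$ is $(d_1+d_2)$-free. In particular, a $d$-free set is $(d+1)$-free.
\end{corollary}
\begin{proof}
We may assume that the sets are disjoint. If $|T_i|<3d_i-2$, then the rational curves of degree $d_i$ through $T_i$ form a family of dimension at least two, since each point imposes one linear condition on $V_{d_i}$. So $T_i$ remains $d_i$-free when a general point is added, and we may assume $|T_i|=3d_i-2$.

By Corollary~\ref{cor:rigid} there are rational curves $\Gamma_i\supset T_i$ of degree $d_i$ such that $\Gamma_1$ avoids $T_2$ and $\Gamma_2$ avoids $T_1$. Join them at any intersection point, add a general point on each, and apply Proposition~\ref{prop:chain}. For the last statement, note that a point is $1$-free.
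\end{proof}

\begin{definition}
For a nonempty finite set $T$, let $\delta(T)$ be the least $d$ such that $T$ is $d$-free, and put $\delta(\emptyset)=0$. The \emph{waste} of $T$ is
\[
\wa(T)=3\delta(T)-|T|.
\]
\end{definition}

A point has waste $2$, and the set $A$ in Proposition~\ref{prop:chain} has waste at most $2$. By Corollary~\ref{cor:sum}, for disjoint sets we have
\begin{equation}\label{eq:subadditive}
\wa(T_1\sqcup T_2)\leq\wa(T_1)+\wa(T_2).
\end{equation}
Our goal is therefore to split a configuration into boundedly many parts of bounded waste. The simplest parts are those in which no special position occurs; compare \cite[Theorem 2.5]{BGS}. Call $T$ \emph{uniform} if, for every $e$, no rational curve of degree $e$ contains $3e$ points of $T$.

\begin{lemma}\label{lem:uniform}
A uniform set has waste at most $4$.
\end{lemma}
\begin{proof}
By Corollary~\ref{cor:rigid}, adding a general point preserves uniformity. So it suffices to show that a uniform set $T$ of $3d-2$ points is $d$-free. Infinitely many members of $V_d$ contain $T$. Suppose that one of them is not a rational curve of degree $d$, and let $e_1,\ldots,e_r$ be the degrees of the components of its support. Then $\sum e_i\leq d$, and either $r\geq2$ or $e_1<d$. Uniformity gives $3d-2\leq\sum(3e_i-1)$. Hence $r=2$ and the $i$-th component contains $3e_i-1$ points of $T$. By Corollary~\ref{cor:rigid} there are only finitely many such members.
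\end{proof}

\section{Trees of Rational Curves}\label{sec:trees}

Three concurrent lines do not form a chain. One can join them by a contracted component, but then the proof of Proposition~\ref{prop:chain} fails: the two outer lines can deform to a conic while the middle line stays fixed. In this section we construct the missing deformation.

\subsection{Parallel branches and marked trees}

\begin{definition}\label{def:parallel}
Branches of rational curves with a common center $O$ are \emph{parallel} if there are a composition $X\to\bbP^2$ of blow-ups over $O$, with exceptional locus $E$, and a component $\Sigma$ of $E$ with the following property. The strict transforms of the branches are smooth and meet $\Sigma$ transversally at distinct points, none of which lies on another component of $E$.
\end{definition}

For example, smooth branches with distinct tangents are parallel. So are the cusps $y^2=\alpha x^3$ for distinct nonzero values of $\alpha$.

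\begin{definition}
A \emph{marked tree} consists of the following data:
\begin{itemize}
\item Rational curves $\Gamma_i$ of degrees $e_i$, indexed by a finite set $I$, with repetitions allowed.
\item Pairwise disjoint sets of pairs $(i,z)$, where $z$ is a branch of $\Gamma_i$, called \emph{junctions}. Each junction consists of two or more parallel branches and is the vertex set of a given tree. The edges of all these trees, regarded as edges on $I$, must form a tree on $I$. Write $v_i$ for the valence of $i$.
\item Pairwise disjoint sets of \emph{marks} $A_i\subset\Gamma_i$ with $|A_i|=3e_i-2+v_i$. The set $A_i$ must not contain the center of a junction involving $i$.
\end{itemize}
Its \emph{degree} is $d=\sum e_i$. It has $3d-2$ marks in all.
\end{definition}

\begin{theorem}\label{thm:tree}
The set of marks of a marked tree of degree $d$ is $d$-free.
\end{theorem}

\subsection{Smoothing a marked tree}

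We will glue the total space of the smoothing from local pieces. A \emph{piece} is a germ of a normal complex surface along a reduced curve, with a holomorphic function $t$ whose divisor is this curve, and a holomorphic map $g$ to a smooth surface. A point of the curve is \emph{ordinary} if the curve is smooth and immersed by $g$ at this point, and $g$ is a local isomorphism at all nearby points off the curve.

At an ordinary point, choose coordinates $(u,w)$ on the target such that the curve maps to $\{u=0\}$. Then $t$ and $w\circ g$ are local coordinates on the piece, and
\[
u\circ g=t^h\gamma
\]
with $h\geq1$ and $\gamma$ not divisible by $t$. The Jacobian is $t^{h-1}(h\gamma+t\,\partial_t\gamma)$, so $\gamma$ is a unit. The integer $h$ is constant along each component of the curve, and we call it the \emph{height}. The expression $\gamma|_{t=0}\,\partial/\partial u$ defines a nowhere vanishing section of the normal bundle of the immersion over the ordinary points. We call it the \emph{leading term}. We use three facts, all immediate from the displayed formula.

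\begin{enumerate}
\item[(P1)] The base change $t\mapsto t^N$ multiplies the height by $N$ and preserves the leading term.
\item[(P2)] Multiplying $t$ by a unit $\lambda$ multiplies the leading term by $\lambda^{-h}$.
\item[(P3)] Suppose that two pieces have the same curve, mapped in the same way, with the same height and leading term. Along the ordinary points there is a unique isomorphism between them, over the target, which is the identity on the curve and for which the ratio of the two functions $t$ equals $1$ on the curve.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:tree}]
We first deform each curve separately, and then cut and reglue these deformations.

\step{Step 1. The separate deformations}
Choose a branch of $\Gamma_i$ over each point of $A_i$. The projection from a general point ramifies at every singular branch, so $\Gamma_i$ has at most $2e_i-2$ singular branches. We can therefore divide $A_i$ into $3e_i-2$ \emph{old} marks and $v_i$ \emph{new} marks, so that the chosen branches at the new marks are smooth.

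Let $F_i$ be the family given by Lemma~\ref{lem:move} for the old marks, and let $C_i\cong\bbP^1$ be its central fiber. By Lemma~\ref{lem:jacobian}, all points of $C_i$ are ordinary, except for the old marks and the singular branches. Let $\omega_i$ be the leading term.

\step{Step 2. The cover attached to one branch}
Fix a junction $J$, with $O,X,E,\Sigma$ as in Definition~\ref{def:parallel}. Let $Z\subset\Sigma$ be the set where $\Sigma$ meets the other components of $E$. Let $b=(i,z)\in J$, let $\tilde b\subset X$ be the strict transform of the branch, and put $\alpha_b=\tilde b\cap\Sigma$.

Near $(z,0)$ the map $F_i$ ramifies at most along $C_i$, which it does not contract. Its germ at $(z,0)$ is therefore finite. Pull this finite map back to $X$ and normalize. We obtain a modification $Y$ of the germ of $\bbP^1\times\Delta$ at $(z,0)$, with a finite map $g$ onto a neighborhood of $E$ in $X$. The map $g$ is unbranched outside the normal crossing curve $E\cup\tilde b$. Hence it is locally toric, and $Y$ has only cyclic quotient singularities \cite[Section III.5]{BHPV}. The zero set of $t$ on $Y$ is the union of $g^{-1}(E)$ and the strict transform of $C_i$.

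Make a base change $t\mapsto t^N$, where $N$ is a common multiple of the multiplicities of the divisor of $t$ on $Y$. This replaces $Y$ by its normalized base change, and the previous paragraph still applies. Now the divisor of $t$ is reduced. Where two of its components meet, the reduced toric boundary is Cartier, so $Y$ has the local form
\begin{equation}\label{eq:node}
\{ss'=t^h\}.
\end{equation}
Since $Y$ is a modification of a smooth point, $g^{-1}(E)$ is a tree of smooth rational curves. Further base changes do not alter the curve $\{t=0\}$ or its map to $X$.

Let $P_b$ be the point where the strict transform of $C_i$ meets this tree. It lies over $\alpha_b$. The other component through $P_b$ is a curve $B_b\cong\bbP^1$ with a finite map $\varphi_b\colon B_b\to\Sigma$. Take coordinates at $\alpha_b$ with $\tilde b=\{u=0\}$ and $\Sigma=\{w=0\}$. In the form \eqref{eq:node} at $P_b$, let $s$ be the coordinate on $B_b$ and $s'$ the coordinate on $C_i$. Comparing divisors, we find that up to units
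\begin{equation}\label{eq:oldnode}
u\circ g=s^{k_b},\qquad w\circ g=s'
\end{equation}
for some $k_b\geq1$. The exponent of $s'$ is one because $C_i$ maps isomorphically to $\tilde b$.

Along the other components of $g^{-1}(\tilde b)$ the map $g$ is unramified. So every point of $B_b$ other than $P_b$ and the points of $\varphi_b^{-1}(Z)$ is ordinary. Together with \eqref{eq:node} and \eqref{eq:oldnode}, this shows the following.
\begin{itemize}
\item The map $\varphi_b$ has ramification index $k_b$ at $P_b$, and all its other ramification lies over $Z$.
\item The leading term $\omega_b$ along $B_b$ is a meromorphic section of $\varphi_b^*N_{\Sigma/X}$. It has a simple pole at $P_b$, and all its other zeros and poles lie over $Z$.
\item As a section of $N_{\tilde b/X}$, the leading term $\omega_i$ has a pole of order $k_b$ at $z$.
\end{itemize}
For $Q\in\varphi_b^{-1}(Z)$, the \emph{cap} at $Q$ is the germ of $Y$ along the union of $Q$ and the subtree of $g^{-1}(E)$ hanging from $B_b$ at $Q$.

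\step{Step 3. Merging the covers at a junction}
Let $c_b$ be the valence of $b$ in the tree on $J$. Embed this tree in $\Sigma\setminus Z$, sending $b$ to $\alpha_b$. For each edge $bb'$, lift the corresponding arc to $B_b$ with an endpoint at $P_b$, and to $B_{b'}$ with an endpoint at $P_{b'}$. Slit the two spheres along these lifts and glue them crosswise. Each slit inserts one new sheet at $P_b$ and one at $P_{b'}$.

By the Riemann existence theorem, the result is a connected cover $\varphi_J\colon B_J\to\Sigma$ of degree $\sum_b\deg\varphi_b$. Near $Z$ it is the disjoint union of the $\varphi_b$. It has one point of index $k_b+c_b$ over each $\alpha_b$, which we again call $P_b$, and no other ramification. Since $\sum_b c_b=2|J|-2$, the Riemann--Hurwitz formula gives $B_J\cong\bbP^1$.

We may regard $\sum_b\operatorname{div}(\omega_b)$ as a divisor on $B_J$. Its degree is $\sum_b(\deg\varphi_b)\,\Sigma^2$, which is the degree of $\varphi_J^*N_{\Sigma/X}$. So it is the divisor of a meromorphic section $\omega_J$ of this bundle.

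On $C_i$, choose a rational function $\rho_i$ with a pole of order $c_b$ at each junction branch $b=(i,z)$, a simple zero at each new mark, and no other zeros or poles. This is possible because these $c_b$ add up to $v_i$.

\step{Step 4. Gluing}
Form a nodal curve from all the $C_i$ and $B_J$ by identifying $z\in C_i$ with $P_b\in B_J$ whenever $b=(i,z)\in J$. Its dual graph is a tree. Hence we can choose positive integers $H_i$ and $h_J$ with
\[
H_i=(k_b+c_b)\,h_J\qquad\text{whenever } b=(i,z)\in J.
\]
After scaling, $H_i$ is a multiple of the height of $F_i$, and $h_J$ is a multiple of the height along each $B_b$ with $b\in J$.

To each point of the nodal curve we assign a piece with height $H_i$ along $C_i$ and $h_J$ along $B_J$.
\begin{enumerate}
\item[(a)] At the node given by $b$, take $\{ss'=t^{h_J}\}$, mapped to $X$ by $(u,w)=(s^{k_b+c_b},s')$. Here $u,w$ are as in Step 2, and $s$ is a local coordinate on $B_J$ with $u\circ\varphi_J=s^{k_b+c_b}$.
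\item[(b)] At a new mark of $C_i$, take coordinates on $\bbP^2$ centered at the mark in which the branch is $\{u=0\}$, and the map $(s,t)\mapsto(u,w)=(s\,t^{H_i},s)$.
\item[(c)] At any other point of $C_i$, take the germ of a suitable base change of $F_i$.
\item[(d)] At a point of $B_J$ over $Z$, take a suitable base change of the cap.
\item[(e)] At any other point of $B_J$, take coordinates on $X$ with $\Sigma=\{w=0\}$, and the map $(s,t)\mapsto(u,w)=(s,t^{h_J})$.
\end{enumerate}
In each case the leading term along $C_i$ equals $\rho_i\omega_i$, and the one along $B_J$ equals $\omega_J$, up to a unit at the given point. Indeed, in (a) the leading terms have poles of orders $k_b+c_b$ and $1$. In (b) the leading term has a simple zero, and in (e) it has neither a zero nor a pole. In (c) and (d) we use (P1).

By (P2), we can rescale $t$ near the given point so that the leading term is exactly $\rho_i\omega_i$ or $\omega_J$. In case (a) we use one rescaling for each of the two components. Now cover the nodal curve by finitely many of these pieces, so that the overlaps contain only ordinary points. Glue them by (P3). The cocycle condition follows from the uniqueness in (P3).

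We obtain a germ $W$ of a normal surface along a compact curve $C$, the union of the $C_i$, the $B_J$ and the subtrees in the caps. The maps of the pieces, composed with $X\to\bbP^2$ where necessary, glue to a map $G\colon W\to\bbP^2$. The curve $C$ is a reduced Cartier divisor and a tree of smooth rational curves. The line bundle $\mathcal O_W(-C)$ is trivial on each component of $C$. On $C_i$ and $B_J$ this holds because the rescaled functions $t$ have ratio $1$ on overlaps. On a component inside a cap it is generated by the function $t$ of that cap.

\step{Step 5. Conclusion}
The singularities of $W$ have the form \eqref{eq:node}. On the minimal resolution, the pullback of $C$ is still a reduced tree of smooth rational curves with intersection number zero with each of its components. So the self-intersection of each component is minus its valence. Contracting leaves one at a time, we see that this divisor is the total transform of a smooth rational curve of self-intersection zero. The normal bundle of such a curve has $h^0=1$ and $h^1=0$, so by Kodaira's theorem \cite{Kodaira} its deformations fill a neighborhood.

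Thus a punctured neighborhood of $C$ in $W$ is swept out by smooth rational curves converging to $C$. On them $G^*\mathcal O(1)$ has degree $\sum e_i=d$. For each mark, a piece of type (b) or (c) contains a disc transverse to $C$ which $G$ contracts to the mark. So the images of these rational curves pass through all $3d-2$ marks. Infinitely many images occur because $G$ has generic rank two. By Corollary~\ref{cor:rigid}, infinitely many of them have degree exactly $d$.
\end{proof}

\subsection{Stars}

Let $\Gamma$ be a rational curve of degree $e$. A \emph{leaf} of $\Gamma$ is a line with two marks, together with a smooth branch of $\Gamma$ which the line meets transversally. The center of this branch, called the \emph{attaching point}, must differ from the two marks.

A \emph{star} consists of $\Gamma$, of $k\geq0$ leaves, and of a set of marks on $\Gamma$ which contains no attaching point. All marks must be distinct, and leaves attached at the same branch must be distinct lines. A branch of $\Gamma$ and the leaves attached to it are then parallel. They form a junction, in whose tree every leaf is joined to $\Gamma$. So a star with $3e-2+k$ marks on $\Gamma$ is a marked tree of degree $e+k$. We call a star \emph{full} if it has $3e+k$ marks on $\Gamma$.

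\begin{corollary}\label{cor:full}
The marks of a full star have waste at most $6$. The same holds for the union of the marks of several full stars with disjoint marks, provided that their central curves have parallel branches at a point $O$ which is neither a mark nor an attaching point.
\end{corollary}
\begin{proof}
In the first case, remove two marks from the central curve. In the second, join the branches at $O$ in a junction whose tree is a path, and remove one mark from each of the two end curves. What remains is a marked tree, whose marks have waste at most $2$ by Theorem~\ref{thm:tree}. Each removed point adds $2$ by \eqref{eq:subadditive}.
\end{proof}

The attaching point of a leaf may be one of the points we want to mark on $\Gamma$. Using three copies of $\Gamma$ resolves this conflict.

\begin{lemma}\label{lem:split}
Let $b\geq1$. Suppose we are given a set $\Lambda$ of $k$ leaves of $\Gamma$ and a set $A$ of $k+3b$ points of $\Gamma$. There are partitions $\Lambda=\Lambda_1\sqcup\Lambda_2\sqcup\Lambda_3$ and $A=A_1\sqcup A_2\sqcup A_3$ such that $|A_j|=|\Lambda_j|+b$ and no leaf in $\Lambda_j$ is attached at a point of $A_j$.
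\end{lemma}
\begin{proof}
Let $a(p)$ be the number of leaves attached at $p$. If $a(p)=k$ for some $p\in A$, put $p$ in $A_1$ and all leaves in $\Lambda_2$.

Otherwise, set aside $3b$ points of $A$ with $a(p)=0$. Give each of the other $k$ points the weight $1+a(p)\leq k$. The total weight is at most $2k$. Starting from singletons, merge two groups whenever their combined weight is at most $k$. At most three groups remain, since four would have total weight greater than $2k$. Call them $A_1',A_2',A_3'$, allowing empty groups.

At most $k-|A'_j|$ leaves are attached in $A'_j$. By Hall's marriage theorem, there is a bijection from the leaves to the $k$ points which sends every leaf attached in $A'_j$ to a point outside $A'_j$. Let $\Lambda_j$ consist of the leaves sent into $A'_j$, and let $A_j$ be $A'_j$ together with $b$ of the points set aside.
\end{proof}

\section{Configurations with Many Points on a Line or a Conic}\label{sec:tight}

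In this section we cover a configuration by three stars with the same central curve. The resulting bounds allow equality in B\'ezout's Theorem.

\begin{proposition}\label{prop:conic}
Let $Q$ be a conic. If $|S\cap Q|\leq2d$ and $|S\setminus Q|\leq d-6$, then $\delta(S)\leq d$.
\end{proposition}
\begin{proof}
After adding points, we may assume that both inequalities are equalities. Each $y\in S\setminus Q$ lies on two tangents of $Q$. So we can choose distinct points $x(y)\in S\cap Q$ such that the line through $y$ and $x(y)$ is not tangent. Make this line a leaf with marks $y$ and $x(y)$, attached at its other intersection with $Q$. Leaves with the same attaching point are distinct lines, since the points $x(y)$ are distinct.

There are $d-6$ leaves and $d+6$ unused points on $Q$. Lemma~\ref{lem:split} with $b=4$ gives three stars which are marked trees. Their marks cover $S$, and their total degree is $6+(d-6)=d$. Apply Theorem~\ref{thm:tree} and Corollary~\ref{cor:sum}.
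\end{proof}

For lines we use a consequence of Hirzebruch's inequality \cite{Hirzebruch}: for every finite non-collinear subset of $\bbP^2_\bbC$, some line contains exactly two or exactly three of its points. Write $\ell(T)$ and $c(T)$ for the largest number of points of $T$ on a line and on a conic, respectively.

\begin{lemma}\label{lem:pairs}
A finite set $R$ can be partitioned into at most $\max(\lceil|R|/2\rceil,\ell(R))$ sets of size one or two, so that the sets of size two span distinct lines.
\end{lemma}
\begin{proof}
If a line $M$ contains at least half of $R$, pair each point off $M$ with its own point of $R\cap M$, and leave the other points single. Otherwise $\ell(R)\leq\lceil|R|/2\rceil-1$. Take a pair on a line containing two or three points of $R$, and apply induction to the rest. That line contains at most one remaining point, so it is not spanned again.
\end{proof}

\begin{proposition}\label{prop:line}
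Let $L$ be a line. If $\ell(S)\leq d$ and $|S\setminus L|\leq2d-10$, then $\delta(S)\leq d$.
\end{proposition}
\begin{proof}
As before, it suffices to cover $S$ by the marks of three marked trees of total degree $d$. Put $R=S\setminus L$.

Suppose first that $\ell(R)\leq d-3$. By Lemma~\ref{lem:pairs}, after adding general points, $R$ is the set of marks of $d-3$ leaves of $L$ on distinct lines. Enlarge $S\cap L$ to $d$ points and apply Lemma~\ref{lem:split} with $b=1$. The three stars have total degree $3+(d-3)=d$.

Now suppose that a line $M$ contains at least $d-2$ points of $R$. Then at most $d-8$ points of $S$ lie off $L\cup M$. If the point $v=L\cap M$ belongs to $S$, remove it and lower $d$ by one. This is allowed since $\delta(S)\leq\delta(S\setminus\{v\})+1$. After adding points, we may thus assume that $v\notin S$, that each of $L$ and $M$ contains exactly $d$ points of $S$, and that exactly $d-6$ points lie off $L\cup M$.

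Join these $d-6$ points to distinct points of $S\cap M$. This gives $d-6$ leaves of $L$ on distinct lines, none of which contains $v$. Apply Lemma~\ref{lem:split} with $b=2$. To each of the three stars add $M$ as a leaf, attached at $v$ and marked with two of the six unused points of $S\cap M$. We obtain three marked trees of total degree $3+3+(d-6)=d$.
\end{proof}

\begin{definition}
Put $\mu(T)=\max(\ell(T),c(T)/2)$. The set $T$ is \emph{tight} if $\mu(T)\geq|T|/3$.
\end{definition}

\begin{corollary}\label{cor:tight}
If $T$ is tight, $\mu(T)\leq d$ and $|T|\leq3d-18$, then $\delta(T)\leq d$. In particular, every tight set satisfies $\delta(T)\leq\mu(T)+7$.
\end{corollary}
\begin{proof}
Either some line misses at most $2|T|/3\leq2d-12$ points of $T$, or some conic misses at most $|T|/3\leq d-6$ of them. Apply Proposition~\ref{prop:line} or Proposition~\ref{prop:conic}. For the last statement take $d=\lceil\mu(T)\rceil+6$.
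\end{proof}

\section{The Degree of an Interpolating Curve: an Upper Bound}\label{sec:upper}

In this section we bound the waste of every set which is not tight. We first show that when chains can no longer be extended, almost all the remaining curves belong to a pencil, so that Theorem~\ref{thm:tree} applies to them.

\subsection{Chains and pencils}

The next lemma is of a kind familiar from the study of pencils with one base point; see, for instance, \cite{DM}.

\begin{lemma}\label{lem:pencil}
Let $\Gamma$ and $\Gamma'$ be rational curves which meet only at $O$ and have one branch each at $O$. Let $\mathcal G$ be a set of further rational curves, each of which has one branch at $O$ and meets $\Gamma\cup\Gamma'$ only at $O$. After removing at most two members of $\mathcal G$, the branches of the others at $O$ are parallel.
\end{lemma}
\begin{proof}
We may assume $\mathcal G\neq\emptyset$. Let $\gamma,\gamma'$ be equations of $\Gamma,\Gamma'$, of degrees $e,e'$. Resolve the function $\gamma^{e'}/(\gamma')^{e}$ by successively blowing up base points, all of which lie over $O$. Let $X$ be the resulting surface and $E$ the exceptional tree. Stein factorization gives a map $\pi\colon X\to\bbP^1$ with connected fibers.

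For $\Lambda\in\mathcal G$, the function has no zeros or poles on the normalization of $\Lambda$ minus one point. So it is constant there, and the strict transform of $\Lambda$ lies in a fiber of $\pi$.

Suppose that a fiber has a single non-exceptional component, whose image in $\bbP^2$ has one branch at $O$. This component meets $E$ in one point, so the intersection of the fiber with $E$ is connected. This applies to the two fibers containing $\Gamma$ and $\Gamma'$, and gives two disjoint connected subsets of $E$. Every horizontal component of $E$ meets both. Since $E$ is a tree, there is only one horizontal component $\Sigma$. It is the exceptional curve of the last blow-up, and so it meets at most two other components of $E$. Hence at most two fibers contain components of $E$.

Let $N$ be the number of components of $E$, so that $X$ has Picard rank $N+1$. Since $E$ is negative definite, every fiber has a non-exceptional component. By Zariski's lemma, the classes of $\Sigma$, of a general fiber, and of all but one component of each fiber are independent. The $N-1$ vertical components of $E$ already bring their number to $N+1$. So every fiber has exactly one non-exceptional component.

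It follows that $\Gamma$, $\Gamma'$ and the members of $\mathcal G$ lie in distinct fibers. Each of these fibers has connected intersection with the tree $E$, and therefore meets $\Sigma$ in one point. Thus $\pi|_\Sigma$ is totally ramified over at least three points, and it has degree one by the Riemann--Hurwitz formula.

Remove the at most two members of $\mathcal G$ whose fibers contain components of $E$. The strict transforms of the others meet $\Sigma$ with intersection number one, at distinct points, and meet no other component of $E$.
\end{proof}

We will build chains greedily from a finite supply of \emph{available} rational curves. The supply may change as we go. We assume only that each chain terminates, and that a curve which is unavailable when a chain terminates is never available again.

\begin{lemma}\label{lem:greedy}
One can build at most three chains so that the curves still available at the end consist of at most five \emph{exceptional} curves and a set $\Pi$ of curves with parallel branches at a point $O$.
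\end{lemma}
\begin{proof}
Say that a branch $z$ of $\Gamma$ \emph{blocks} $\Lambda$ if $\Lambda=\Gamma$, or if $z$ is the only branch of $\Gamma$ centered on $\Lambda$. A chain ending in $\Gamma_r$ can be extended by any curve which $z_r^-$ does not block. For the first curve of a chain, let $z_1^-$ be an arbitrary branch.

Build a first chain until every available curve is blocked, and let $\Gamma$ be its last curve. Build a second chain in the same way, using only curves different from $\Gamma$, and let $\Gamma'$ be its last curve. If one of these chains cannot be started, or if no curve other than $\Gamma$ and $\Gamma'$ remains available, we are done, with $\Pi=\emptyset$ and $O$ arbitrary.

Otherwise, let $\Lambda\neq\Gamma,\Gamma'$ be available. Both $\Lambda$ and $\Gamma'$ are blocked by the same branch of $\Gamma$. So they meet $\Gamma$ only at its center $O$, and $\Gamma$ has one branch there. The curve $\Lambda$ is also blocked by a branch of $\Gamma'$, and $O\in\Lambda\cap\Gamma'$. Hence $\Lambda\cap\Gamma'=\{O\}$, and $\Gamma'$ has one branch at $O$.

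Build a third chain from the available curves with at least two branches at $O$, always joining at $O$. It can be extended until the only such curve left, if any, is its last curve $\Gamma''$. Now apply Lemma~\ref{lem:pencil} to the available curves other than $\Gamma$, $\Gamma'$ and $\Gamma''$.
\end{proof}

\subsection{Light configurations}

\begin{definition}
A set is \emph{heavy} if, for some $e$, it consists of $3e+2$ points on a rational curve of degree $e$. A set is \emph{light} if it has no heavy subset. A heavy set is \emph{minimal} if all its proper subsets are light.
\end{definition}

\begin{proposition}\label{prop:light}
A light set $T$ has waste at most $112$.
\end{proposition}
\begin{proof}
Choose a maximal family of disjoint sets $A_i\subseteq T$ such that $A_i$ consists of $3e_i$ points on a rational curve $\Gamma_i$ of degree $e_i$. The rest of $T$ is uniform, and has waste at most $4$ by Lemma~\ref{lem:uniform}.

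Since $T$ is light, $\Gamma_i$ contains at most one point of $T\setminus A_i$. In particular the $\Gamma_i$ are distinct. Join $i\neq j$ by an edge if $\Gamma_i$ meets $A_j$ or $\Gamma_j$ meets $A_i$. Every subgraph has at most as many edges as vertices, and so has a vertex of valence at most two. Hence the graph is $3$-colorable. Within a color class, no point of $\Gamma_i\cap\Gamma_j$ belongs to $A_i\cup A_j$.

Apply Lemma~\ref{lem:greedy} to a color class, calling a curve available until it has been used. The class splits into at most three chains, at most two single curves (those removed in Lemma~\ref{lem:pencil}), and a set with parallel branches. The points on each of these six parts have waste at most $6$. For a chain, remove one point at each end and use Proposition~\ref{prop:chain}. For the other parts, use Corollary~\ref{cor:full} for stars without leaves. Altogether $\wa(T)\leq3\cdot6\cdot6+4=112$.
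\end{proof}

\subsection{Arbitrary configurations}

The following lemma supplies the leaves for curves which contain many points.

\begin{lemma}\label{lem:leaf}
Let $P$ be a finite set which is not tight, and let $O\notin P$. Suppose that, with at most five exceptions, every line containing five or more points of $P$ passes through $O$. Let $\Gamma$ be a rational curve of degree $e$ with $|\Gamma\cap P|\geq18e$. Then $\Gamma$ has a leaf with marks $x,y\in P$ whose line avoids $O$ and contains at most four points of $P$.
\end{lemma}
\begin{proof}
Suppose $e=1$. Since $|P|>3\ell(P)$, more than $36$ points of $P$ lie off $\Gamma$. Choose one of them, $x$, which does not lie on two exceptional lines. Three lines cannot cover $P$. So we can choose $y\in P$ off $\Gamma$, off the line $xO$, and off the exceptional line through $x$ if there is one. The line $xy$ is the required leaf.

Suppose $e\geq2$, and write $m_p$ for the multiplicity of $\Gamma$ at $p$. If $e\geq3$, then the inequality $\sum m_p(m_p-1)\leq(e-1)(e-2)$ shows that at most three points have $m_p\geq e/2$. If $e=2$, then $P\not\subset\Gamma$ because $P$ is not tight. In either case we can choose $x\in P$ with $m_x<e/2$. Projection from $x$ has degree $e-m_x$ on the normalization of $\Gamma$. We exclude the following points $y\in\Gamma\cap P$:
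\begin{itemize}
\item Those with $m_y>e/2$. There are at most three.
\item Those on the line $xO$ or on an exceptional line. There are at most $6e$.
\item Those on any other line through $x$ which is a branch value of the projection or is tangent to a branch of $\Gamma$ at $x$. There are fewer than $3e$ such lines, and each contains at most three points of $P\setminus\{x\}$.
\end{itemize}
Since $15e+3<18e$, some $y$ remains. Away from $x$, the line $xy$ meets $e-m_x$ distinct branches of $\Gamma$, all smooth and transverse to it. Only $m_y<e-m_x$ of them are centered at $y$. Attach the line at one of the others.
\end{proof}

\begin{theorem}\label{thm:waste}
A finite set $S$ which is not tight has waste at most $600$.
\end{theorem}
\begin{proof}
We remove points from a \emph{pool} $P$, initially equal to $S$. Points leave or reenter the pool one at a time, and \emph{we stop at the first moment at which the pool is tight}. A rational curve of degree $e$ is \emph{available} if it contains a minimal heavy subset of the pool with $3e+2$ points. There are finitely many available curves by Corollary~\ref{cor:rigid}.

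\step{Stage 1. Chains}
We build chains as in Lemma~\ref{lem:greedy}. When a curve of degree $e$ starts a chain, we reserve for it $3e+1$ points of such a minimal heavy set, and remove them from the pool.

Suppose that a chain ending in $\Gamma_i$ is extended by $\Gamma_{i+1}$ at the point $q_i$. Choose a minimal heavy subset of the pool which makes $\Gamma_{i+1}$ available. Return to the pool one of the points reserved for $\Gamma_i$, taking $q_i$ if it is among them. Then reserve for $\Gamma_{i+1}$, and remove from the pool, $3e_{i+1}+1$ points of the chosen set which are different from $q_i$.

Each extension shrinks the pool, so each chain terminates. When a chain terminates we return nothing, so all later pools are contained in the current one. Thus Lemma~\ref{lem:greedy} applies. It yields at most five exceptional curves, a set $\Pi$ and a point $O$. If $O$ is in the pool, we remove it.

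In each chain, the curve $\Gamma_i$ holds $3e_i$ points different from $q_{i-1}$ and $q_i$, and the last curve may hold one more. After discarding at most three points, Proposition~\ref{prop:chain} applies. So the points held by a chain have waste at most $8$, and the completed steps of this stage contribute at most $3\cdot8+2=26$.

\step{Stage 2. Stars}
From now on the pool only shrinks, so every available curve is exceptional or belongs to $\Pi$. In particular this holds for every line containing five points of the pool. As long as there is an available curve $\Gamma$, say of degree $e$, we do one of the following.
\begin{itemize}
\item If fewer than six blocks have been taken for $\Gamma$, or if $|\Gamma\cap P|<18e$, we remove a \emph{block}. This is a set of $3e$ points from a minimal heavy set which makes $\Gamma$ available.
\item Otherwise, we remove the two marks of a leaf given by Lemma~\ref{lem:leaf}, and one further point of $\Gamma\cap P$.
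\end{itemize}
At most $6+5=11$ blocks are taken for each curve.

We claim that, after any number of completed steps, the points removed for $\Gamma$ are the marks of at most $11$ full stars with central curve $\Gamma$. A block is a full star without leaves. If any leaves have been taken, then so have six blocks. Each line occurs as a leaf at most twice, since it contained at most four points of the pool when it was first used. So we can divide the leaves of $\Gamma$ into two classes, each consisting of distinct lines. To a class of $k$ leaves, assign three blocks and the $k$ further points removed with these leaves. Lemma~\ref{lem:split} with $b=3e$ rearranges them into three full stars. This proves the claim.

Number the stars of each curve from $1$ to at most $11$. The point $O$ is neither a mark nor an attaching point. By Corollary~\ref{cor:full}, the $j$-th stars of all the curves in $\Pi$ together have waste at most $6$. So does each star of an exceptional curve. The completed steps of this stage therefore contribute at most $(1+5)\cdot11\cdot6=396$.

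\step{Stage 3. The remaining pool}
If the pool never becomes tight, the process ends when no curve is available. The pool is then light, and Proposition~\ref{prop:light} gives
\[
\wa(S)\leq26+396+112.
\]

Otherwise we stop with a tight pool $P$, possibly in the middle of a step. The points removed in this unfinished step form a proper subset of a minimal heavy set, or a set of at most three points. In either case they form a light set. Moving one point raises $\mu(P)-|P|/3$ by less than one, and this quantity was negative before the last move. Hence Corollary~\ref{cor:tight} gives $\delta(P)\leq|P|/3+8$, that is, $\wa(P)\leq24$. By \eqref{eq:subadditive},
\[
\wa(S)\leq26+396+112+24<600.\qedhere
\]
\end{proof}

We can now prove the results stated in the introduction.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (1) clearly implies part (2), and part (2) implies part (3) by B\'ezout's Theorem.

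\step{Part (3)$\implies$Part (1)}
By hypothesis $\mu(S)\leq d$. If $S$ is tight, then $\delta(S)\leq d$ by Corollary~\ref{cor:tight}. If it is not, then $3\delta(S)\leq|S|+600\leq3d$ by Theorem~\ref{thm:waste}. So $S$ is $d$-free by Corollary~\ref{cor:sum}. As in the proof of that corollary, $S$ is contained in a $d$-free set of $3d-2$ points. By Corollary~\ref{cor:rigid}, all but finitely many of the rational curves of degree $d$ through this set are smooth along it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
Let $S$ be the set of points. If $S$ is tight, then $\delta(S)\leq\max(\ell,c/2)+7$ by Corollary~\ref{cor:tight}. Otherwise $\delta(S)\leq n/3+200$ by Theorem~\ref{thm:waste}.
\end{proof}

\section{Concluding Remarks}\label{sec:conclusion}

\subsection{Certificates of non-rationality in higher degree}

A \emph{positive certificate}, in the sense of \cite[Section 7.1]{BGS}, is a list of dependencies on a finite set of points which forces every irreducible curve of degree $d$ through them to be non-rational. By Theorem~\ref{thm:main}, a certificate which is realized on some irreducible curve of degree $d$ needs more than $3d-600$ points, whatever the degrees of the dependencies.

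On the other hand, certificates exist in every degree $d\geq3$, and collinearities suffice. They come from the well-known Fermat configurations and the associated nets of curves; see \cite{Szpond} for background. The case $m=2$ below is the non-Fano certificate of \cite{BGS}.

\begin{proposition}\label{prop:fermat}
Let $m\geq2$ and $d=m+1$. Let $a,b,c$ and $p_{ij}$, for $i,j\in\bbZ/m$, be distinct points such that, for every $k$, each of the sets
\[
\{a\}\cup\{p_{ij}\mid i=k\},\qquad \{b\}\cup\{p_{ij}\mid j=k\},\qquad \{c\}\cup\{p_{ij}\mid i+j=k\}
\]
is collinear. Then every reduced irreducible curve of degree $d$ through these points is smooth, and hence not rational. Moreover, some smooth curve of degree $d$ contains such a configuration.
\end{proposition}
\begin{proof}
Suppose that a reduced irreducible curve of degree $d$ contains the points. By B\'ezout's Theorem, each of the $3m$ lines contains no further point of the configuration. In particular the lines are distinct. Let $A,B,C$ be the products of the equations of the lines through $a,b,c$, respectively. The points $p_{ij}$ form the transverse complete intersection $A=B=0$. So, after scaling, $A+B+C=0$.

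The directional derivatives $\partial_aA$, $\partial_bB$ and $\partial_cC$ vanish, and therefore $\partial_a\partial_bC=0$. If $a,b,c$ were collinear, we would get $\partial_a^2C=0$ and hence $C(a)=0$, which is false. So we may take $a,b,c$ to be the coordinate points. After scaling the coordinates, the relation $A+B+C=0$ gives
\[
A=y^m-z^m,\qquad B=z^m-x^m,\qquad C=x^m-y^m.
\]
The forms of degree $d$ vanishing at the $p_{ij}$ are $\ell_1A+\ell_2B$ with $\ell_1,\ell_2$ linear. Those which also vanish at $a,b,c$ form the net $\langle xA,yB,zC\rangle$.

The Jacobian determinant of the net has degree $3m$. It is nonzero, since it restricts to $(m^2-1)x^my^m(x^m-y^m)$ on $z=0$. It vanishes on each of the $3m$ lines, because each contains $d$ base points and so is contracted by the net. Hence it is a multiple of $ABC$. A singular point of a member of the net therefore lies on one of the $3m$ lines, and by B\'ezout's Theorem this line is a component of that member.

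For the last statement, the base points of the displayed net form a configuration as in the proposition. At each of them one of the three generators is smooth. So the general member is smooth by Bertini's Theorem.
\end{proof}

Thus the smallest positive certificate in degree $d$ has more than $3d-600$ and at most $(d-1)^2+3$ points. We do not know whether there are certificates of linear size.

\subsection{Toward the exact threshold}

Let $n(d)$ be the largest integer such that every set of at most $n(d)$ points on a reduced irreducible curve of degree $d$ lies on a rational curve of degree $d$. For $d\geq3$ we have shown that
\[
3d-600\leq n(d)\leq3d-1,
\]
and the non-Fano configuration gives $n(3)\leq6$. It remains open whether $n(d)=3d-1$ for all large $d$. Every curve constructed here moves in a family, so by Corollary~\ref{cor:rigid} our method cannot go beyond $3d-2$ points. Reaching $3d-1$ would require a new idea.

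\end{document}
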